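# A short proof of the desingularization theorem for proper Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posthuma, Tang and Wang proved that a proper Lie groupoid becomes regular after finitely many blow-ups, compatibly with Morita equivalence and with simplicial Riemannian metrics. They also showed that, over a compact base, the two orbit spaces can be made Gromov–Hausdorff close. We give a short proof of all these statements. It does not use the linearization theorem, the theory of stratifications, or results on singular Riemannian foliations. The smooth part needs only that the identity components of the isotropy groups be compact.

## 1. Introduction

### Conventions

Manifolds are Hausdorff and second countable. Their components may have different, bounded, dimensions. Submanifolds are embedded.

For a Lie groupoid $G\rightrightarrows M$, write $O_x$ for the orbit of $x$, $G_x$ for its isotropy group, and $K_x$ for the identity component of $G_x$. The function $\delta(x)=\dim G_x$ is constant on orbits. It is upper semicontinuous, being the dimension of the kernel of the anchor.

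Let $\mathrm{Sing}\subset M$ be the set where $\delta$ is not locally constant. It is closed and saturated. We call $G$ *regular* if $\mathrm{Sing}=\emptyset$. For connected $M$, this says that all orbits have the same dimension.

An arrow $g:x\to y$ maps $N_x=T_xM/T_xO_x$ to $N_y$ by the *normal representation*
$$g\cdot[ds(\xi)]=[dt(\xi)],\qquad \xi\in T_gG .$$
Groupoid morphisms induce equivariant maps between these spaces. A saturated submanifold $S$ gives invariant subspaces $T_xS/T_xO_x$. We write $G_S$ for the restriction of $G$ to $S$. See [MM] for this background.

A *simplicial metric* $\eta$ is a Riemannian metric on each level of the nerve, such that face maps are Riemannian submersions and permutations of vertices are isometries. A *Morita equivalence* is a principal bibundle $M'\xleftarrow{\alpha'}P\xrightarrow{\alpha}M$. It is *Riemannian* if $P$ has a metric making $\alpha$ and $\alpha'$ Riemannian submersions. These are the definitions of [PTW].

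### The theorems

**Theorem A.** *Let $G\rightrightarrows M$ be a Lie groupoid with every $K_x$ compact, for example a proper one. There is a canonical finite sequence*
$$M_n\to\dots\to M_1\to M_0=M$$
*of $G$-equivariant real projective blow-ups, along closed saturated submanifolds $S_i\subset M_i$, with the following properties.*

1. *The last of the action groupoids $G_i=G\ltimes M_i$ is regular. All of them are proper if $G$ is.*
2. *The projection $G_n\to G$ is proper and surjective. It is an isomorphism over $M\setminus\mathrm{Sing}$. The set $\mathrm{Sing}$ and its preimages have measure zero.*
3. *A Morita equivalence $P$ between $G$ and $G'$ induces Morita equivalences $P_i$ between $G_i$ and $G_i'$ for all $i$.*

Now suppose that $G$ is not regular, and fix $1\le j\le n$. Put $\widetilde G=G_j$ and $\widetilde M=M_j$, and write $\pi$ for the projection $\widetilde G\to G$ on every level of the nerve. Put $S=S_0$ and $E=\pi^{-1}(S)\subset\widetilde M$. Let $U\subset M$ be any saturated open set containing the images of $S_0,\dots,S_{j-1}$.

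**Theorem B.** *Let $G$ be proper, with a simplicial metric $\eta$. Then $E$ is a hypersurface, and $\widetilde G$ has simplicial metrics $\eta^\tau$, for $0<\tau\le1$, with the following properties.*

- **(a)** *We have $\eta^\tau\ge\pi^*\eta$, with equality over $M\setminus U$. As $\tau\downarrow0$ the metrics $\eta^\tau$ decrease, and over $M\setminus\mathrm{Sing}$ they converge to $\pi^*\eta$.*
- **(b)** *The map $\pi:\widetilde G_E\to G_S$ is a Riemannian submersion on every level of the nerve.*
- **(c)** *If $M/G$ is compact, the distortion of the surjection $\widetilde M/\widetilde G\to M/G$ tends to $0$ with $\tau$. Hence so does the Gromov–Hausdorff distance between these spaces.*
- **(d)** *Let $P$ be a Riemannian Morita equivalence with a proper groupoid $(G',\eta')$. Then families satisfying (a)–(c) can be chosen on $\widetilde G$ and $\widetilde G'$ so that $P_j$ is Riemannian for every $\tau$.*

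The case $j=n$ is the Riemannian desingularization. Iterating the case $j=1$ gives the same conclusions for each blow-up separately.

### Previous work

For proper groupoids these results are due to Posthuma, Tang and Wang. Theorems A and B contain Theorems 1.1 and 1.2 of [PTW], and the Gromov–Hausdorff statements of its §7.1. The models for that work are the desingularizations of proper group actions [DK, §2.9] and of singular Riemannian foliations [A].

Blow-ups of general Lie groupoids are developed in [DS, O]. Recent work on the foliated case is in [CR], and an algebraic analogue is in [ER]. To my knowledge, [PTW] has the only previous proof of the full statement.

That proof uses the linearization theorem [Z, CS, dHF] to stratify $M$ and to construct the blow-ups. It builds a metric on each blown-up base by adapting Alexandrino's splitting and rescaling of a tubular neighbourhood, and then averages. It follows these choices through a bibundle to prove Morita invariance. For the Gromov–Hausdorff statement it appeals to an estimate from [A].

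### What is new

For connected $M$, our sequence of blow-ups is that of [PTW]. The simplifications are the following.

- **The centres come from the implicit function theorem.** Minimizing an averaged squared distance gives a smooth retraction onto the fixed points in a slice. This replaces linearization and stratification, and it does not need properness.
- **One formula gives the metric for the whole tower.** We add a small nonnegative form to $\pi^*\eta$ at one extra vertex, and integrate that vertex out. The form need not be invariant or adapted to a tubular neighbourhood.
- **The Gromov–Hausdorff statement follows from monotone convergence** as the added form tends to zero.
- **Morita invariance follows by restriction** from the linking groupoid, to which we extend the two given metrics.

Integrating out a vertex is the "gauge trick" of del Hoyo and Fernandes [dHF], also used in [PTW]. We use a version that needs no connection, and prove it below. The minimization is inspired by the classical centre of mass construction. The chart that straightens a retraction is H. Cartan's [C]. Linking groupoids are standard in operator algebras; see [SW].

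Beyond textbook material, we quote only the existence of normalized Haar systems, and only for Theorem B.

## 2. Points with the same isotropy dimension

**Lemma 1.** *Suppose that $K=K_x$ is compact. Then $Z=\{y\in M:\delta(y)=\delta(x)\}$ is a submanifold near $x$, and $T_xZ/T_xO_x$ is the space $N_x^K$ of $K$-fixed vectors.*

*Proof.* **A slice.** Choose a small connected submanifold $T\ni x$ with $T_xM=T_xO_x\oplus V$, where $V=T_xT$. Shrink $T$ so that it is transverse to all orbits. Then $H=G_T$ is a Lie groupoid whose source fibres have dimension $\delta(x)$.

For $y\in T$, let $C_y$ be the component of $1_y$ in its source fibre in $H$. The group $H_y=G_y$ is a closed submanifold of that fibre, so
$$y\in Z\iff t(C_y)=\{y\}.\tag{1}$$
In particular $C_x=K$. Identify $T$ with a neighbourhood of $0$ in $V$, by a chart centred at $x$ whose derivative there is the identity. Give $V\cong N_x$ a $K$-invariant inner product. Then $\Pi=\int_Kk\,dk$ is the orthogonal projection onto $V^K$.

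**An averaged distance.** Let $\rho$ be a smooth retraction of a neighbourhood of $K$ in $H$ onto $K$. The map $(\rho,s)$ is a local diffeomorphism along the compact set $K$, and is injective on it. So it identifies a neighbourhood of $K$ with $K\times B$, for a ball $B\subset T$ about $0$. The set $K\times\{y\}$ is compact, connected and open in $s^{-1}(y)$. For small $B$ it contains $1_y$, and hence equals $C_y$.

Right-translate a positive density on the Lie algebroid of $H$ to the source fibres. Normalize it to a probability density $\mu_y$ on $C_y$. The function
$$\Phi(y,w)=\frac12\int_{C_y}|t(g)-w|^2\,d\mu_y(g),\qquad y,w\in B,$$
is smooth. If $g\in C_y$ has target $y'\in B$, right multiplication by $g$ carries $(C_{y'},\mu_{y'})$ to $(C_y,\mu_y)$ and preserves $t$. Therefore
$$\Phi(\cdot,w)\text{ is constant on }t(C_y)\cap B.\tag{2}$$

On $K\times B$ we have $t(k,y)=k\cdot y+O(|y|^2)$, by the definition of the normal representation. Also $\mu_0=dk$. Hence
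$$\Phi(y,w)=\tfrac12|y|^2-\langle y,\Pi w\rangle+\tfrac12|w|^2+O\big(|(y,w)|^3\big).$$
Apply the implicit function theorem to $\nabla_y\Phi$, shrinking $B$ if necessary. For $w$ near $0$, the function $\Phi(\cdot,w)$ has exactly one critical point $r(w)$ in $B$, and it is a strict local minimum. The map $r$ is smooth, with $r(0)=0$ and $dr_0=\Pi$.

**The map $r$ retracts onto $Z\cap T$.** By (2), the strict local minimum $r(w)$ is isolated in the connected set $t(C_{r(w)})$. That set is therefore a point, and $r(w)\in Z$ by (1). Conversely, if $w\in Z$ then $\Phi(w,w)=0$ is a minimum value, so $r(w)=w$. Thus, near $0$, we have $r\circ r=r$, and $Z\cap T$ is the fixed set of $r$.

Put
$$\psi(w)=\Pi r(w)+(1-\Pi)(w-r(w)).$$
Then $d\psi_0=1$ and $\psi\circ r=\Pi\circ\psi$. So $\psi$ is a chart in which $Z\cap T$ is $V^K$.

**Back to $M$.** Near $1_x$, the manifold $s^{-1}(T)\subset G$ maps submersively to $T$ by $s$ and to $M$ by $t$. The preimage of $Z\cap T$ under the first map equals the preimage of $Z$ under the second. Submersions are locally projections, so $Z$ is a submanifold near $x$, of codimension $\dim V/V^K$. Its tangent space contains $T_xO_x\oplus V^K$, and therefore equals it. ∎

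## 3. Proof of Theorem A

### Blow-ups

Let $S\subset M$ be a closed submanifold of positive codimension, with normal bundle $\nu$. Its blow-up is $\mathrm{Bl}_SM=(M\setminus S)\sqcup\mathbb P(\nu)$. In coordinates $(y,z)$ with $S=\{z=0\}$, this is the manifold of triples $(y,z,\ell)$ where $\ell$ is a line through the origin containing $z$.

A change of such coordinates has the form $z'=A(y,z)z$, with $A$ invertible near $S$. It lifts by $\ell'=A(y,z)\ell$, so the smooth structure is intrinsic. The blow-down map is proper and surjective, with connected fibres. At each point over $x\in S$, the image of its derivative contains $T_xS$.

Blowing up commutes with pullback along submersions, since these are locally projections. If $S$ is saturated, then $s^{-1}(S)=t^{-1}(S)=G_S$. We obtain a smooth map
$$G\times_{s,M}\mathrm{Bl}_SM\;\cong\;\mathrm{Bl}_{G_S}G\;\cong\;G\times_{t,M}\mathrm{Bl}_SM\;\longrightarrow\;\mathrm{Bl}_SM .$$
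It is the original action on $M\setminus S$, and the projectivized normal representation on $\mathbb P(\nu)$. So it is an action of $G$.

### The induction

Let $x\in\mathrm{Sing}$. The set $Z$ of Lemma 1 is not a neighbourhood of $x$. So, near $x$, it has positive codimension and is contained in $\mathrm{Sing}$. Consequently each set $\mathrm{Sing}\cap\delta^{-1}(k)$ is a submanifold, with normal space
$$\nu_x=N_x/N_x^{K_x}\neq0 .$$
By complete reducibility, $K_x$ fixes no nonzero vector of $\nu_x$. A compact connected group can only act trivially on a real line. Hence
$$K_x\text{ preserves no line in }\nu_x.\tag{3}$$
In particular, $\mathrm{Sing}$ is a finite union of submanifolds of codimension at least two.

If $\mathrm{Sing}\ne\emptyset$, let $m$ be the maximum of $\delta$ on it. The saturated submanifold
$$S_0=\mathrm{Sing}\cap\{\delta\ge m\}$$
is closed, by semicontinuity. Put $M_1=\mathrm{Bl}_{S_0}M$ and $G_1=G\ltimes M_1$.

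The isotropy group of a line $\ell\in\mathbb P(\nu_x)$ is a closed subgroup of $G_x$, so its identity component is compact. By (3) it does not contain $K_x$, so its dimension is less than $m$. Over $M\setminus S_0$ nothing has changed. Thus every singular point of $G_1$ has isotropy dimension less than $m$. Repeating, we reach a regular groupoid after finitely many steps. At each step, $G_i\ltimes M_{i+1}=G\ltimes M_{i+1}$.

Suppose that $G$ is proper, and let $C\subset M_i$ be compact, with image $\bar C\subset M$. The arrows of $G_i$ with both ends in $C$ form a closed subset of the compact set $G_{\bar C}\times C$. So $G_i$ is proper. This proves assertion 1.

All the centres lie over $\mathrm{Sing}$, which has measure zero. The preimage of a null set under a blow-down is null. Since $G_n\to G$ is the pullback of $M_n\to M$ along $s$, assertion 2 follows.

### Morita invariance

The *linking groupoid* of a Morita equivalence $P$ is the Lie groupoid
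$$L=G\sqcup P\sqcup P^{-1}\sqcup G'\;\rightrightarrows\;M\sqcup M'.$$
Here $p\in P$ is an arrow from $\alpha(p)$ to $\alpha'(p)$, and $P^{-1}$ consists of the formal inverses. Products are given by the two actions and their division maps. Both $M$ and $M'$ meet every orbit of $L$. Conversely, suppose the base of a Lie groupoid is the disjoint union of two open sets that each meet every orbit. Then the arrows from one to the other form a Morita equivalence between the two restrictions.

Our construction commutes with restriction to an open set that meets every orbit. Indeed, $\delta$ and $\mathrm{Sing}$ restrict, the number $m$ is unchanged, and blowing up is local. The preimage of the open set again meets every orbit.

So $L_i$ has base $M_i\sqcup M_i'$ and restricts to $G_i$ and $G_i'$. Its arrows from $M_i$ to $M_i'$ form the required bibundle $P_i$. ∎

The same argument shows that blow-ups along any two closed saturated submanifolds that correspond under $P$ are Morita equivalent.

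## 4. Proof of Theorem B

### The hypersurface

**Lemma 2.** *The set $E=\pi^{-1}(S)\subset M_j$ is a hypersurface, and $\pi:E\to S$ is a submersion.*

*Proof.* For $j=1$ this map is a projective bundle. Assume the statement for $j$, and let $b:M_{j+1}\to M_j$ be the blow-down with centre $C=S_j$. It is a diffeomorphism away from $C$. So consider $q\in C\cap E$, and put $x=\pi(q)$ and $W=T_qC\cap T_qE$.

The $K_q$-module $\nu=T_qM_j/T_qC$ has no nonzero fixed vector, hence no nonzero trivial quotient. We use this twice.

First, $T_qM_j/(T_qC+T_qE)$ is a quotient of $\nu$. It is also a quotient of the line $T_qM_j/T_qE$, on which $K_q$ acts trivially. So it vanishes. Thus $C$ is transverse to $E$, and $\nu\cong T_qE/W$.

Second, $T_xS/d\pi(W)$ is now a quotient of $\nu$. Since $d\pi(W)\supset d\pi(T_qO_q)=T_xO_x$, it is also a quotient of $T_xS/T_xO_x=N_x^{K_x}$, on which $K_q\subset K_x$ acts trivially. So $d\pi(W)=T_xS$.

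At every point over $q$, the image of $db$ contains $T_qC$. Hence $b$ is transverse to $E$, and $b^{-1}(E)$ is a hypersurface. The image of its tangent space under $db$ contains $W$, so it maps submersively to $S$. ∎

### Integrating out vertices

We treat metrics as quadratic forms, and write $h^\vee$ for the form on covectors dual to $h$. A submersion $f:(A,h)\to(B,k)$ is Riemannian if and only if either of the following equivalent identities holds at every point of $A$:
$$k(w)=\min\{h(u):df(u)=w\},\qquad\qquad k^\vee(\xi)=h^\vee(f^*\xi).$$

For a finite nonempty set $I$, let $G^I$ be the manifold of families of arrows $(g_{ab})_{a,b\in I}$ with $g_{ab}g_{bc}=g_{ac}$. This is level $|I|-1$ of the nerve. Its vertex maps are $v_a=s(g_{aa})$. A simplicial metric is the same as a family of metrics $\eta_I$ such that every injection $J\to I$ induces a Riemannian submersion $G^I\to G^J$.

A *normalized Haar system* is a smooth right-invariant family of probability densities on the source fibres, such that $s$ is proper on its support. The densities may vanish in places. Every proper Lie groupoid has one [CM, Proposition 11.6].

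Fix a finite set $F$ of extra vertices. For each $e\in F$, suppose we are given an open and closed set $M_e\subset M$ and a normalized Haar system $\mu^e$ supported in $t^{-1}(M_e)$. Let $G^{I+}\subset G^{I\sqcup F}$ be the part where each vertex $e$ lies in $M_e$. Let $\phi:G^{I+}\to G^I$ forget the extra vertices.

Take $p\in G^I$ and $a\in I$. A point of $\phi^{-1}(p)$ is a choice of arrows $g_{ea}$ from $v_a(p)$ to $M_e$, one for each $e\in F$. The product of the $\mu^e$ is therefore a probability measure $\mu_p$ on $\phi^{-1}(p)$. By right invariance, it does not depend on $a$.

**Lemma 3.** *Let $h_I$ be metrics on the manifolds $G^{I+}$, such that injections $J\to I$ induce Riemannian submersions $G^{I+}\to G^{J+}$. Then*
$$\bar h_I^{\vee}(\xi)=\int_{\phi^{-1}(p)}h_I^\vee(\phi^*\xi)\,d\mu_p,\qquad\xi\in T_p^*G^I,\tag{4}$$
*defines a simplicial metric $\bar h$, which depends monotonically on $h$. If $\phi$ is a Riemannian submersion onto a metric $k$ over an open subset of $G^I$, then $\bar h_I=k$ there.*

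*Proof.* The integral is smooth because the supports are proper. It is positive definite because $\phi^*$ is injective.

An injection $J\to I$ induces maps $f:G^I\to G^J$ and $f_+:G^{I+}\to G^{J+}$ with $f\phi=\phi f_+$. Choosing $a$ in the image of $J$ shows that $f_+$ identifies $(\phi^{-1}(p),\mu_p)$ with $(\phi^{-1}(fp),\mu_{fp})$. Moreover,
$$h_I^\vee(\phi^*f^*\xi)=h_I^\vee(f_+^*\phi^*\xi)=h_J^\vee(\phi^*\xi).$$
Integration gives $\bar h_I^\vee(f^*\xi)=\bar h_J^\vee(\xi)$, so $\bar h$ is simplicial.

Dualizing reverses order and is done twice, which gives monotonicity. In the last assertion, the integrand is the constant $k^\vee(\xi)$. ∎

### The metrics, and the proof of (a)

By Lemma 2, we can choose a subbundle $D\subset TE$ that $d\pi$ maps isomorphically onto $TS$ at each point. Choose a smooth nonnegative quadratic form $\omega$ on $\widetilde M$ that

- has kernel exactly $D$ along $E$,
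- is positive definite on $\pi^{-1}(U)\setminus E$, and
- vanishes outside $\pi^{-1}(U)$.

For example, take any metric on $\widetilde M$. Extend the orthogonal projection onto $D^\perp$ from $T\widetilde M|_E$ to an endomorphism $\theta$ of $T\widetilde M$. Put $\omega(u)=\chi_1(|\theta u|^2+\chi_2|u|^2)$, where $\chi_1,\chi_2\ge0$ are smooth functions with zero sets $\widetilde M\setminus\pi^{-1}(U)$ and $E$.

Since $d\pi$ is invertible outside $\pi^{-1}(U)$, we have
$$\ker\omega\cap\ker d\pi=0\quad\text{everywhere}.\tag{5}$$

We apply Lemma 3 to the proper groupoid $\widetilde G$, with one extra vertex $e$ ranging over all of $\widetilde M$. A simplex of an action groupoid is a simplex of $G$ together with a lift of one vertex. Using the vertex $e$, we get
$$\widetilde G^{I+}=G^{I+}\times_M\widetilde M .$$
Its tangent vectors are the pairs $(w,u)$ with $dv_e(w)=d\pi(u)$. Define
$$h_I^\tau(w,u)=\eta_{I\sqcup\{e\}}(w)+\tau\,\omega(u).\tag{6}$$
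This is positive definite by (5). Forgetting or permuting vertices in $I$ changes neither $u$ nor $dv_e(w)$, and is a Riemannian submersion in the variable $w$. Minimizing over $w$ therefore verifies the hypothesis of Lemma 3. Let $\eta^\tau=\overline{h^\tau}$ be the resulting simplicial metric.

By monotonicity, $\eta^\tau$ decreases as $\tau\downarrow0$. Over the saturated open set $M\setminus\mathrm{Sing}$, the map $\pi$ is an isomorphism. There, formulas (6) and (4) extend continuously to $\tau=0$, where they give $\pi^*\eta$ by the last assertion of Lemma 3. Hence $\eta^\tau\downarrow\pi^*\eta$ over this set. By density, $\eta^\tau\ge\pi^*\eta$ everywhere.

Finally, if a simplex lies over the saturated set $M\setminus U$, so does every choice of its extra vertex. There $\omega=0$ and $d\pi$ is invertible, so the integrand in (4) is the constant $(\pi^*\eta_I)^\vee(\xi)$. This proves (a).

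### Proof of (b)

Let $p\in\widetilde G_E^I$, and let $w$ be tangent to $G_S^I$ at $\pi(p)$. Since $\eta^\tau\ge\pi^*\eta$, it suffices to find a lift $A\in T_p\widetilde G_E^I$ of $w$ with $\eta_I^\tau(A)\le\eta_I(w)$.

For $z\in\phi^{-1}(p)$, let $w_z$ be the horizontal lift of $w$ at $\pi(z)$, for the Riemannian submersion $G^{I+}\to G^I$. Since $S$ is saturated, $w_z$ is tangent to $G_S^{I+}$. So $dv_e(w_z)$ lies in $TS$, and has a unique lift $u_z\in D$ at $v_e(z)$.

The vector $A_z=(w_z,u_z)$ is tangent to $\widetilde G_E^{I+}$ and depends smoothly on $z$. Since $\omega(u_z)=0$, we have $h_I^\tau(A_z)=\eta_I(w)$. The average
$$A=\int d\phi(A_z)\,d\mu_p(z)$$
lies in $T_p\widetilde G_E^I$ and lifts $w$. For every covector $\xi$ at $p$, the Cauchy–Schwarz inequality and (4) give
$$\xi(A)^2=\Big(\int(\phi^*\xi)(A_z)\,d\mu_p\Big)^2\le(\eta_I^\tau)^\vee(\xi)\;\eta_I(w).$$
Hence $\eta_I^\tau(A)\le\eta_I(w)$.

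### Proof that (a) implies (c)

The distance between two orbits is the infimum of the total lengths of the *chains* joining them [PTW, §7.1]. A chain is a finite sequence of smooth paths, each starting on the orbit where the previous one ends. We allow the value $\infty$.

Let $d_\tau$ be this distance on $\widetilde M/\widetilde G$ for $\eta^\tau$. Let $d_0$ be the pullback of the distance on $M/G$. Regard both as functions of pairs of points of $\widetilde M$. By (a),
$$d_0\le d_\tau\le d_1 .$$

We claim that $d_\tau(a,b)\to d_0(a,b)$ when $a$ and $b$ lie over $M\setminus\mathrm{Sing}$. Take a chain in $M$ joining the orbits of $\pi(a)$ and $\pi(b)$, and choose arrows connecting its consecutive paths. The arrows over $M\setminus\mathrm{Sing}$ are dense in $G$. So we can move the connecting arrows off $\mathrm{Sing}$ and adjust the ends of the paths, adding arbitrarily little length.

The set $\mathrm{Sing}$ is a finite union of submanifolds of codimension at least two. By transversality, a $C^1$-small perturbation with fixed endpoints moves the paths off it too. The new chain lifts to $\widetilde M$. By (a) and monotone convergence, the $\eta^\tau$-length of the lift tends to the $\eta$-length of the chain. This proves the claim.

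If $M/G$ is compact, some compact subset of $M$ meets every orbit, because the quotient map is open. Its preimage in $\widetilde M$ is compact and meets every orbit. So, given $\varepsilon>0$, there are finitely many points $a_i$ over $M\setminus\mathrm{Sing}$ that form an $\varepsilon$-net for $d_1$. They also form an $\varepsilon$-net for $d_\tau$ and $d_0$.

For small $\tau$, the claim gives $d_\tau(a_i,a_k)\le d_0(a_i,a_k)+\varepsilon$ for all $i,k$. The triangle inequality then gives
$$d_0\le d_\tau\le d_0+5\varepsilon$$
everywhere. This proves (c).

### Proof of (d)

**Lemma 4.** *Let $(P,\eta_P)$ be a Riemannian Morita equivalence between proper groupoids $(G,\eta)$ and $(G',\eta')$. Then the linking groupoid $L$ is proper, and has a simplicial metric restricting to $\eta$ and $\eta'$.*

*Proof.* A local section of $\alpha'$ exhibits $(\alpha',\alpha):P\to M'\times M$, locally over $M'$, as a pullback of $(t,s):G\to M\times M$. So this map is proper, and hence so is $L$.

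A normalized Haar system on $G$ extends by right translation to one on $L$ supported in $t^{-1}(M)$. The same holds for $G'$ and $M'$. We apply Lemma 3 to $L$, with two extra vertices: $e$ in $M$ and $e'$ in $M'$.

Sort the vertices in $I$ according to whether they lie in $M$ or $M'$. This writes $L^{I+}$ as the disjoint union, over all decompositions $I=J\sqcup J'$, of the manifolds
$$G^{J\sqcup\{e\}}\times_MP\times_{M'}(G')^{J'\sqcup\{e'\}} .$$
The middle factor is the arrow from $e$ to $e'$. Write $\eta_M$ and $\eta'_{M'}$ for the metrics on the bases, and put
$$h_I(w,u,w')=\eta_P(u)+\big[\eta_{J\sqcup\{e\}}(w)-\eta_M(d\alpha\,u)\big]+\big[\eta'_{J'\sqcup\{e'\}}(w')-\eta'_{M'}(d\alpha'u)\big].$$

The brackets are nonnegative, because vertex maps are Riemannian submersions. If the sum vanishes, then $u=0$, and then $w=w'=0$. So $h_I$ is a metric. Minimizing over $w$ and $w'$ with $u$ fixed verifies the hypothesis of Lemma 3.

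If $J'=\emptyset$, the second bracket is zero. Since $\alpha$ is Riemannian, minimizing over $u$ with $w$ fixed leaves $\eta_{I\sqcup\{e\}}(w)$. So $\phi$ is a Riemannian submersion onto $\eta_I$ over the open set $G^I\subset L^I$. Hence $\bar h$ restricts to $\eta$. By symmetry, it also restricts to $\eta'$. ∎

Now apply (a) and (b) to $L$, with this metric and with the saturation of $U$ in $M\sqcup M'$. By §3, $\widetilde G$ and $\widetilde G'$ are the restrictions of $\widetilde L=L_j$ to the open sets $\widetilde M$ and $\widetilde M'$. The simplicial metrics on $\widetilde L$ restrict to simplicial metrics on both. These satisfy (a) and (b), and therefore (c).

The bibundle $P_j$ is an open set of arrows of $\widetilde L$, so it inherits a metric. Its two moment maps are the source and target of $\widetilde L$, which are Riemannian submersions. This proves (d), and Theorem B. ∎
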